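\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{The largest open sets without integral distances:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
\textbf{Keywords:} excluded distances, integral distances, isodiametric inequality\\
\textbf{MSC:} 52C10, 52A40

\noindent\rule{\textwidth}{0.3mm}
\begin{abstract}
\noindent
By a theorem of Kurz and Mishkin, for $d,n\ge2$ the volumes of the open sets in $\R^d$ with $n$ components and no integral distance have supremum $n\lambda_d(S_d)$, where $S_d$ is the central slice of width $\frac12$ of a ball of diameter $1$. We give a short proof. For the lower bound, an explicit formula and a parity check replace the theorems of Mann and Weyl. The original argument for the upper bound uses a claim that fails for non-convex components. We prove this bound for arbitrary components from one inequality between four parallel chords, and find that the supremum is never attained.
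\end{abstract}
\noindent\rule{\textwidth}{0.3mm}

\section{Introduction}

How large can an open subset of $\R^d$ be if no two of its points are at a positive integral distance? A planar set of positive upper density contains all sufficiently large distances \cite{FKW}, so one measures such sets by volume and fixes the number $n$ of connected components. Let $f_d(n)$ be the supremum of the volumes, let $\lambda_d$ be Lebesgue measure, and put
$$S_d=\left\{x\in\R^d : |x|<\tfrac12,\ |x_1|<\tfrac14\right\}.$$
The main theorem of Kurz and Mishkin \cite[Theorem~5]{KM} states that
$$f_d(n)=n\lambda_d(S_d)\qquad\text{for all } d\ge2 \text{ and } n\ge 2.$$
The same authors consider other norms in \cite{KM2}.

For the lower bound they place truncated balls at consecutive vertices of a regular $p$-gon, where $p$ is a large prime. They deduce from Mann's theorem on roots of unity that the lengths of the diagonals are rationally independent, and then obtain a suitable radius from Weyl's equidistribution theorem. We simply write down the centers. They lie on a parabola, and the only arithmetic needed is that a product of odd numbers is odd. Keeping distances away from the integers by means of points on or near a parabola is an idea of Graham and S\'ark\"ozy, see \cite{Sar} and the recent paper of Goenka and Moore \cite{GM}. What we add is a choice of parameters for which all distances tend to $\frac12$ modulo $1$.

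For the upper bound, \cite[Subsection~4.1]{KM} asserts that the widths of two components add up to at most $1$, and then applies an inequality of Hern\'andez Cifre, Salinas and Segura Gomis \cite{HSS} for convex bodies. The assertion is true for convex components but false in general, see Example~\ref{ex_width}, and we know of no earlier proof covering all components. Our argument for this half is longer than the one it replaces and uses more analysis: Brenier's theorem, Kakutani's fixed point theorem, and the Poincar\'e inequality on the sphere. It treats all dimensions at once and needs neither \cite{HSS} nor any lemma of \cite{KM}.

Section~\ref{sec_basic} fixes the notation. The construction is in Section~\ref{sec_parabola}. In Section~\ref{sec_upper} we bound the volume of two components and deduce the theorem, and Section~\ref{sec_conclusion} closes with two questions.

\section{Notation and a first observation}
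\label{sec_basic}

Throughout, $d\ge2$ and $t_+=\max(t,0)$. For a vector $v\ne0$ let $\pi_v$ be the orthogonal projection onto the hyperplane $H_v=v^\perp$. The ball of diameter $1$ about the origin has a chord of length $\ell(z)=\sqrt{(1-4|z|^2)_+}$ over $z\in H_v$. This length is at least $\frac12$ exactly on
$$D_v=\{z\in H_v: |z|\le r\},\qquad r=\tfrac{\sqrt3}{4}.$$
By Fubini's theorem,
\begin{equation}
\label{eq_slice}
2\lambda_d(S_d)=\lambda_{d-1}(D_v)+\int_{H_v\setminus D_v}2\ell(z)\,dz .
\end{equation}
In particular, $2\lambda_d(S_d)$ exceeds the volume $\int_{H_v}\ell$ of the ball.

\begin{lemma}
\label{lem_interval}
Let $\cA,\cB$ be distinct components of an open set avoiding integral distances. Then both have diameter at most $1$, and there is an integer $m\ge0$ such that
\begin{equation}
\label{eq_m}
m<|b-a|<m+1\qquad\text{for all }a\in\cA,\ b\in\cB.
\end{equation}
\end{lemma}
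\begin{proof}
The distance function maps the connected sets $\cA\times\cA$, $\cB\times\cB$ and $\cA\times\cB$ onto intervals containing no positive integer. The first two contain $0$, and the third does not.
\end{proof}

\section{Slices along a parabola}
\label{sec_parabola}

If $Y^2$ is comparable to $X$ and both are large, then the length of $(X,Y)$ is close to $X+\frac{Y^2}{2X}$. We arrange that $X$ is an integer and $Y^2/X$ an odd integer for every difference of two centers. For a positive integer $t$ put
$$M=\prod_{k=1}^{n-1}(2^k+1),\qquad P_i=M\cdot\left(4^it^2,\,2^it,\,0,\dots,0\right)\quad(1\le i\le n).$$

\begin{lemma}
\label{lem_lower}
Let $0<\varepsilon<1$. For all sufficiently large $t$ the $n$ sets $P_i+(1-\varepsilon)S_d$ are pairwise disjoint, and their union avoids integral distances.
\end{lemma}
\begin{proof}
Distances within one of the sets are less than $1$. For $i<j$ write $P_j-P_i=(X,Y,0,\dots,0)$. Then $X$ is a positive integer, and
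$$h:=\frac{Y^2}{2X}=\frac12\cdot\frac{M}{2^{j-i}+1}\cdot\left(2^{j-i}-1\right)$$
is half an odd integer and does not depend on $t$. A distance between the $i$th and the $j$th set has the form $\rho=|P_j-P_i+w|$ with $|w|<1$ and $|w_1|<\frac{1-\varepsilon}2$. Since $Y^2=2hX$,
$$
\left|\rho-(X+h+w_1)\right|
=\frac{\left|2Yw_2+|w|^2-(h+w_1)^2\right|}{\rho+X+h+w_1}
\le\frac{2Y+(h+1)^2}{X}.
$$
The right hand side is $O(1/t)$, hence less than $\frac\varepsilon2$ for large $t$. But $X+h+w_1$ is more than $\frac\varepsilon2$ away from every integer. So $\rho$ is not an integer, and in particular $\rho\ne0$.
\end{proof}

For $n=3$ and $t=10$, for instance, the distances between the centers are approximately $18002.49983$, $72002.49996$ and $90004.49989$.

\section{The upper bound and the value of $f_d(n)$}
\label{sec_upper}

We first show that the widths of two components can add up to more than $1$. The example is not used in the proof.

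\begin{example}
\label{ex_width}
Let $e_1$ be the first unit vector, $c=\frac32e_1$, and
$$\cA=\left\{x:|x|<\tfrac14\right\},\qquad
\cB=\left\{x:\tfrac54<|x|<\tfrac74,\ |x-c|<\tfrac12\right\}.$$
Both sets are open and connected. Distances within them are less than $1$, and distances between them lie in $(1,2)$. The width of $\cA$ is $\frac12$ in every direction, while that of $\cB$ exceeds $\frac12$ in every direction. Indeed, for a unit vector $e\ne\pm e_1$ the open set $\cB$ contains both points $c\pm\frac14e$. It also contains points with $x_1<\frac54$ and points with $x_1$ arbitrarily close to $\frac74$.
\end{example}

We therefore work with chords in place of widths. We pair the chords of each component that are parallel to a vector $v$, and compare a pair in $\cA$ with a pair in $\cB$ having the same spacing $2z$. A large spacing forces the four chords to be short, while an offset $u$ between the two pairs allows them to be longer. For a suitable $v$ the first effect outweighs the second on average.

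\subsection{Pairing the chords of one component}

The pairing is supplied by the following theorem, applied to $Y$ and $-Y'$ in its usual form.

\begin{theorem}[Brenier \cite{Bre}, see {\cite[Theorem~2.12]{Vil1}}]
\label{thm_brenier}
Let $\nu$ be a compactly supported probability measure with a density on a Euclidean space. Among all laws of pairs $(Y,Y')$ with both marginals equal to $\nu$, exactly one maximizes $\E|Y-Y'|^2$. For this law there is a lower semicontinuous convex function $\psi$ with $-Y'\in\partial\psi(Y)$ almost surely.
\end{theorem}

We use two standard complements. First, $p=(\mathrm{id}+\partial\psi)^{-1}$ is defined everywhere, is $1$-Lipschitz, and is the gradient of a convex function \cite{Mor}. Second, a weak limit of maximizing laws supported in a fixed compact set is maximizing for its own marginals \cite[Theorem~5.20]{Vil2}.

Let $\cA\subset\R^d$ be non-empty, bounded and open, and let $v\ne0$. For $y\in H_v$ put $\alpha(y)=\lambda_1(\cA\cap(y+\R v))$. Let $(Y,Y')$ be the maximizing pair for the density $\alpha/\lambda_d(\cA)$ on $H_v$. By a \emph{midpoint map} of $\cA$ for $v$ we mean an even $1$-Lipschitz map $\varphi:\R^d\to\pi_v(\conv\overline{\cA})$ with
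\begin{equation}
\label{eq_mid}
\E\left|\varphi\!\left(\frac{Y-Y'}2\right)-\frac{Y+Y'}2\right|=0.
\end{equation}
The next lemma is McCann's proof of the Brunn--Minkowski inequality \cite{McC}, written in Minty's parametrization of monotone maps \cite{Min}.

\begin{lemma}
\label{lem_midpoint}
Midpoint maps exist, and each of them satisfies
$$\lambda_d(\cA)\le\int_{H_v}g_{\cA}(z)\,dz,\qquad\text{where}\quad
g_{\cA}(z)=\sqrt{\alpha(\varphi(z)+z)\,\alpha(\varphi(z)-z)}.$$
\end{lemma}
\begin{proof}
Put $Z=\frac12(Y-Y')$ and $\varphi_0(z)=p(2z)-z$ for $z\in H_v$. From $2Z\in Y+\partial\psi(Y)$ we get $Y=p(2Z)$, that is,
$$Y=\varphi_0(Z)+Z,\qquad Y'=\varphi_0(Z)-Z .$$
Almost everywhere the derivative $\varphi_0'$ is symmetric with eigenvalues in $[-1,1]$, so $\varphi_0$ is $1$-Lipschitz. By uniqueness $(Y',Y)$ has the same law as $(Y,Y')$, whence $\varphi_0(-Z)=\varphi_0(Z)$ almost surely. Thus the even part of $\varphi_0\circ\pi_v$, followed by the nearest point projection onto $\pi_v(\conv\overline{\cA})$, is a midpoint map.

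For a Borel set $G\subseteq H_v$ and either sign, the area formula gives
$$\lambda_d(\cA)\,\mathbb{P}(Z\in G)\le\int_{(\varphi_0\pm\mathrm{id})(G)}\alpha
\le\int_G\alpha(\varphi_0(z)\pm z)\,\left|\det(\varphi_0'(z)\pm I)\right|dz .$$
So $Z$ has a density $\varrho$, and $\lambda_d(\cA)\varrho$ is almost everywhere at most the geometric mean of the two integrands on the right. The two Jacobians have product $\det(I-\varphi_0'(z)^2)\le1$, and every midpoint map equals $\varphi_0$ almost everywhere on $\{\varrho>0\}$. Hence $\lambda_d(\cA)\varrho\le g_{\cA}$ almost everywhere. Now integrate.
\end{proof}

The offset $u$ will be the difference of two midpoint maps. The following estimate controls it.

\begin{lemma}
\label{lem_poincare}
Let $z$ be uniformly distributed on $D_v$, and let $u:D_v\to\R^d$ be even and $2$-Lipschitz with $\E u=0$. Then $\E\left(|u|^2+2|u|^4\right)<4\E|z|^2$.
\end{lemma}
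\begin{proof}
By Archimedes' theorem we may take for $z$ the first $d-1$ coordinates of a uniform point on the sphere of radius $r$ in $\R^{d+1}$. Thus $q:=4\E|z|^2=4r^2\frac{d-1}{d+1}<\frac34$. Spherical harmonics of degree $k$ have eigenvalue $k(k+d-1)/r^2$, and an even function has no component of degree $1$. So every even Lipschitz function $F$ on the sphere satisfies the Poincar\'e inequality
$$\E F^2\le(\E F)^2+\frac{r^2}{2(d+1)}\,\E|\nabla F|^2,$$
where $\nabla$ is the tangential gradient. Apply it to the coordinates of $u$. We have $\sum_i|\nabla u_i|^2\le4\sum_j|\nabla z_j|^2=4(d-1-|z|^2/r^2)$, and the last expression has mean $dq/r^2$. Hence
$$\E|u|^2\le\frac{d}{2(d+1)}\,q<\frac38 .$$
Next apply it to $F=|u|^2$, for which $r^2|\nabla F|^2\le16r^2|u|^2=3|u|^2$. This gives $\E|u|^4\le\bigl(\frac38+\frac3{2(d+1)}\bigr)\E|u|^2$. Altogether
$$\E\left(|u|^2+2|u|^4\right)\le\left(\frac74+\frac3{d+1}\right)\frac{d}{2(d+1)}\,q
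=\left(1-\frac{d^2-3d+8}{8(d+1)^2}\right)q<q,$$
as claimed.
\end{proof}

\subsection{Two components}

In this subsection $\cA$, $\cB$ and $m$ are as in Lemma~\ref{lem_interval}. We first choose the direction of the chords.

\begin{lemma}
\label{lem_direction}
If $m\ge1$, then there are a vector $v\ne0$ and midpoint maps $\varphi_{\cA},\varphi_{\cB}$ of $\cA,\cB$ for $v$ such that
\begin{itemize}
\item[(i)] $\langle b-a,v\rangle\ge0$ for all $a\in\cA$, $b\in\cB$, and
\item[(ii)] $\varphi_{\cB}-\varphi_{\cA}$ has mean zero on $D_v$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K=\conv(\overline{\cB}-\overline{\cA})=\conv\overline{\cB}-\conv\overline{\cA}$. For $a,a'\in\overline{\cA}$ and $b,b'\in\overline{\cB}$ we have
$$2\langle b-a,b'-a'\rangle=|b-a'|^2+|b'-a|^2-|a-a'|^2-|b-b'|^2\ge0 .$$
So every $v\in K$ satisfies (i). Moreover $0\notin K$, because a convex combination of non-zero vectors with non-negative inner products is non-zero.

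For $v\in K$ let $\Phi(v)$ be the set of all $w\in K$ such that $\pi_vw$ is the mean of $\varphi_{\cB}-\varphi_{\cA}$ on $D_v$ for some midpoint maps for $v$. All such means lie in $\pi_vK$, so $\Phi(v)$ is non-empty. It is convex, since convex combinations of midpoint maps are midpoint maps.

The graph of $\Phi$ is closed. Indeed, let $v_j\to v$ and $w_j\to w$ with $w_j\in\Phi(v_j)$. By the Arzel\`a--Ascoli theorem we may assume that the corresponding midpoint maps converge locally uniformly. The projections under $\pi_{v_j}$ of the uniform distribution on $\cA$ converge weakly to its projection under $\pi_v$. So every weak limit point of the maximizing laws for $v_j$ is the unique maximizing law for $v$, and the same holds for $\cB$. Hence (\ref{eq_mid}) passes to the limit, and the limit maps are midpoint maps for $v$. The means converge as well, so $w\in\Phi(v)$.

By Kakutani's theorem \cite{Kak}, a set-valued map of a compact convex subset of $\R^d$ into itself with non-empty convex values and closed graph has a fixed point. Take $v\in\Phi(v)$. Since $\pi_vv=0$, we obtain (ii).
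\end{proof}

\begin{lemma}
\label{lem_two}
$\lambda_d(\cA)+\lambda_d(\cB)<2\lambda_d(S_d)$.
\end{lemma}
\begin{proof}
If $m=0$, then $\cA\cup\cB$ has diameter at most $1$, and the claim follows from the isodiametric inequality and (\ref{eq_slice}). Let $m\ge1$, take $v,\varphi_{\cA},\varphi_{\cB}$ from Lemma~\ref{lem_direction}, and put $u=\varphi_{\cB}-\varphi_{\cA}$. On lines parallel to $v$ we use the coordinate $\langle\,\cdot\,,v\rangle/|v|$.

Fix $z\in H_v$. If $g_{\cA}(z)>0$, then the two lines over $\varphi_{\cA}(z)\pm z$ meet $\cA$. Let $[a_\pm,a'_\pm]$ be the smallest closed intervals containing these intersections. Define $[b_\pm,b'_\pm]$ in the same way if $g_{\cB}(z)>0$. The two lines are $2|z|$ apart and $\cA$ has diameter at most $1$. Bounding the geometric mean by the arithmetic mean, we get
$$2g_{\cA}(z)\le(a'_+-a_-)+(a'_--a_+)\le2\ell(z).$$
Thus $g_{\cA}\le\ell$ everywhere, and likewise $g_{\cB}\le\ell$. We claim that on $D_v$
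\begin{equation}
\label{eq_four}
g_{\cA}+g_{\cB}\le1+\frac{|u|^2+2|u|^4-4|z|^2}{2(m+1)} .
\end{equation}
If one summand on the left vanishes, this follows from $\ell(z)\le1-2|z|^2$. Otherwise all four intervals are defined. Lines of $\cA$ and $\cB$ with opposite signs are $|u\pm2z|$ apart, and those with equal signs are $|u|$ apart. So (\ref{eq_m}) and Lemma~\ref{lem_direction}(i) give
\begin{align*}
b'_\pm-a_\mp&\le\sqrt{(m+1)^2-|u\pm2z|^2}\le m+1-\frac{|u\pm2z|^2}{2(m+1)},\\
b_\pm-a'_\pm&\ge\sqrt{(m^2-|u|^2)_+}\ge m-\frac{|u|^2}{2m}-\frac{|u|^4}{2m^3}\ge m-\frac{|u|^2+|u|^4}{m+1}.
\end{align*}
Here we used $\sqrt{(1-s)_+}\ge(1-s)(1+\frac s2)$ for $s\ge0$, which follows from $(1-s)(1+\frac s2)^2\le1$. Subtract the second line from the first and average over the two signs. The left hand side becomes half the total length of the four intervals, which is at least $g_{\cA}+g_{\cB}$. The right hand side becomes that of (\ref{eq_four}). This proves the claim.

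By (\ref{eq_four}) and Lemma~\ref{lem_poincare}, the mean of $g_{\cA}+g_{\cB}$ on $D_v$ is less than $1$. Lemma~\ref{lem_midpoint} now yields
$$\lambda_d(\cA)+\lambda_d(\cB)\le\int_{H_v}(g_{\cA}+g_{\cB})
<\lambda_{d-1}(D_v)+\int_{H_v\setminus D_v}2\ell,$$
and the right hand side is $2\lambda_d(S_d)$ by (\ref{eq_slice}).
\end{proof}

\subsection{The value of $f_d(n)$}

\begin{theorem}
$f_d(n)=n\lambda_d(S_d)$ for all $d\ge2$ and $n\ge2$, and the supremum is not attained.
\end{theorem}
\begin{proof}
The open sets of Lemma~\ref{lem_lower} have $n$ components and volume $n(1-\varepsilon)^d\lambda_d(S_d)$, so $f_d(n)\ge n\lambda_d(S_d)$. Conversely, let $\mathcal{P}$ be an open set with $n$ components that avoids integral distances. Summing over all pairs of components, as in \cite{KM}, we get $(n-1)\lambda_d(\mathcal{P})<n(n-1)\lambda_d(S_d)$ from Lemma~\ref{lem_two}.
\end{proof}

\section{Conclusion}
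\label{sec_conclusion}

The value of $f_d(n)$ can be found without diophantine approximation or algebraic number theory: parallel copies of one slice at explicit lattice points come arbitrarily close to it. Since $S_d$ contains an open ball of diameter $\frac12$, the same centers also replace the polygon construction for unions of balls in \cite[Theorem~4]{KM}.

It would be interesting to have a proof of Lemma~\ref{lem_two} by symmetrization alone. Kurz and Mishkin also conjecture that the bound $n\lambda_d(S_d)$ holds whenever the components have diameter at most $1$ and every line meets the set in length at most $1$. Inequality (\ref{eq_four}) compares chords on different lines, so our argument does not decide this conjecture.

\end{document}
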